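\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Dbcoh}{\mathsf{D^{b}_{coh}}}
\DeclareMathOperator{\FM}{\mathsf{FM}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kG}{\mathcal{G}}
\newcommand{\kI}{\mathcal{I}}
\newcommand{\kJ}{\mathcal{J}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\kN}{\mathcal{N}}
\newcommand{\kO}{\mathcal{O}}
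\newcommand{\kP}{\mathcal{P}}
\newcommand{\kQ}{\mathcal{Q}}
\newcommand{\kT}{\mathcal{T}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Fourier-Mukai transforms and Kodaira fibres]
{On relative Fourier-Mukai transforms and Kodaira fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F08, 14H60, 14H20, 14J27, 14D20}

\begin{abstract}
We consider genus one fibrations with a section, whose total space may be
singular and whose fibres may be reducible or non-reduced. We show that the
universal sheaves of all fine relative moduli spaces of stable sheaves, over
all \'etale open sets of the base, define equivalences of derived categories
if and only if every fibre is a contraction of a Kodaira fibre. Any other
fibre has a fine compactified Jacobian of dimension at least two. For
polarisations close to the section we obtain auto-equivalences in every rank,
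with no restriction on the fibres.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Atiyah \cite{Atiyah} and Mukai \cite{Mukai}, the stable bundles
of coprime rank $r$ and degree $d$ on an elliptic curve are parametrised by an
elliptic curve, and the universal bundle induces an equivalence of derived
categories. It is natural to ask how much of this survives when the curve
moves in a family $q:X\to S$ and degenerates.

For smooth projective $X$, such equivalences were constructed by Bridgeland
\cite{BrSurf} on surfaces and by Bridgeland and Maciocia \cite{BM} in higher
dimension. The latter assume that the relative moduli space is equidimensional
over $S$, and prove that this is automatic for threefolds. Surfaces with
rational double points were studied by Yoshioka \cite{Yoshioka}.

Burban and Kreu{\ss}ler \cite[Theorem 2.12]{BK} allowed $X$ and $S$ to be
singular. They proved the equivalence for $(r,d)=(1,0)$, if $X$ and $S$ are
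reduced, the fibres are integral and there is a section. Up to a twist, their
kernel is the ideal sheaf of the diagonal. Hern\'andez Ruip\'erez, L\'opez
Mart\'{\i}n and Sancho de Salas \cite{HLS} showed that this ideal defines an
auto-equivalence for arbitrary fibres with trivial dualising sheaf. The proof
of their fibrewise criterion was completed in \cite{GLMP} and extended to
algebraic spaces in \cite{GL}. Other moduli spaces are understood in special
situations. Weierstra{\ss} fibrations are treated in \cite{LST}, the spaces
which can be reached with the ideal of the diagonal and the polarisation in
\cite{HLST}, and rank one sheaves on reduced, locally planar curves in
\cite{MRV1,MRV2}.

The statement one would like to have is that every fine relative moduli space
on every genus one fibration is a Fourier-Mukai partner. We show that this is
false, and we determine the fibrations with section for which it is true. Call
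a curve a \emph{contracted Kodaira curve} if it arises from a fibre of a
relatively minimal elliptic surface with section by contracting some
components, possibly none. Our main result, Theorem \ref{thm:main}, says that
\emph{the universal sheaves of all fine moduli spaces, over all \'etale open
sets of $S$, define equivalences if and only if all fibres are contracted
Kodaira curves}. The base is an arbitrary scheme of finite type, and no fibre
needs to be smooth. Thus Fourier-Mukai duality singles out Kodaira's list,
with its contractions, among all genus one curves with a smooth point.

One implication is Theorem \ref{thm:equiv}. It needs no section, and it
contains the theorem of \cite{BK}. We prove it by bounding the dimension of
the moduli space of a single fibre, so that the method of \cite{BM} applies to
the universal curve over a Hilbert scheme. The converse requires a different
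idea, as no classification of non-reduced genus one curves is available to us.
We vary the stability condition until the ideal sheaves of the points of a
given component are destabilised by a reduced chain of rational curves. Behind
this wall the component is replaced by a projective space, as in Bridgeland's
construction of flops \cite{BrFlops}. A Riemann-Roch computation shows that
this space has dimension at least two, unless the curve is a local complete
intersection with enough first order deformations along the component.

The failure on the remaining fibres depends on the polarisation. In Theorem
\ref{thm:any} we show that on \emph{every} genus one fibration with section,
and for all coprime $r>0$ and $d\ne0$, a polarisation close to the section
yields a moduli space isomorphic to $X$ and an auto-equivalence.

Section \ref{sec:curves} describes contracted Kodaira curves in terms of their
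deformations. The equivalences are constructed in Section \ref{sec:fmt}, and
the converse is proved in Section \ref{sec:converse}. Section \ref{sec:appl}
contains explicit counterexamples, one of them on a normal projective surface,
and shows that the converse fails without a section.

\smallskip
\noindent
\textbf{Notation.}
Schemes are separated and of finite type over an algebraically closed field
$\kk$ of characteristic zero. Points are closed unless called generic, sheaves
are coherent, and $\Dbcoh(X)$ is the bounded derived category. We abbreviate
``local complete intersection'' to l.c.i. A \emph{component} of a projective
curve $Z$ is an irreducible component with its reduced structure, and a
\emph{subcurve} is a non-empty closed subscheme without embedded or isolated
points. The cycle $[\kG]$ of a sheaf on $Z$ is the sum of the components,
counted with the generic lengths of $\kG$, and $[D]=[\kO_D]$. A \emph{weight}
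is a rational linear form $\theta$ on cycles, with values written
$\theta[\kG]$. The degrees of a line bundle $L$ on the components define a
weight, again denoted $L$. Every integral weight arises in this way, and
$\chi(\kG\otimes L)=\chi(\kG)+L[\kG]$.

\section{Genus one curves}\label{sec:curves}

We aim at Proposition \ref{prop:kodaira}, which gives an intrinsic test for
contracted Kodaira curves.

A \emph{genus one curve} is a projective Gorenstein scheme $Z$ of pure
dimension one with $\omega_Z\cong\kO_Z$ and $H^0(\kO_Z)=\kk$. A \emph{genus
one fibration} is a flat projective morphism with such fibres. By cohomology
and base change, being a genus one curve is an open condition in flat
projective families, and the relative dualising sheaf is trivial locally on
the base. Since the fibres are curves, any line bundle on a fibre extends over
an \'etale neighbourhood in the base. A \emph{section} is always required to
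lie in the locus where the morphism is smooth. \'Etale locally, there is one
through any smooth point of a fibre.

Let $D\subsetneq Z$ be a closed subscheme. A homomorphism $\kO_D\to\kO_Z$ is a
constant which annihilates $\kI_D\neq0$. Serre duality therefore gives
\begin{equation}\label{eq:sub}
  H^1(\kO_D)=0,\qquad \chi(\kO_D)=h^0(\kO_D).
\end{equation}
In particular, if $Z$ is not integral, all components are isomorphic to
$\PP^1$. We call a sheaf $\kG$ \emph{nef} if $\kG|_C$ is globally generated
for every component $C$. On $\PP^1$ this means that no line bundle of negative
degree is a quotient of $\kG|_C$. Quotients of nef sheaves are nef. The next
lemma is a variant of \cite[Lemma 3.1.3]{VdB}.

\begin{lemma}\label{lem:nef}
  Let $D\subsetneq Z$ be a closed subscheme of a genus one curve. Any nef
  $\kO_D$-module $\kG$ is globally generated and has $H^1(\kG)=0$.
\end{lemma}

\begin{proof}
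  By (\ref{eq:sub}), the first claim implies the second. We use Noetherian
  induction on $D$. Let $\kQ$ be the quotient of $\kG$ by the subsheaf which
  its sections generate. This subsheaf has no $H^1$, so $H^0(\kQ)=0$. Suppose
  $\kQ\ne0$. As $\kQ$ is nef, it is a faithful $\kO_D$-module by induction. If
  $a\in H^0(\kO_D)$ is not a unit, it is a zero divisor, so the nef sheaf
  $a\kQ$ is not faithful. It is then globally generated, hence zero, and
  $a=0$. Thus $H^0(\kO_D)=\kk$.

  Since $H^0(\kQ)=0$, the scheme $D$ contains a component $C$, and $D\neq C$
  because $\kQ$ is nef. The ideal $\kI\ne0$ of $C$ in $\kO_D$ has no
  cohomology, and it is not faithful at the generic point of $C$. By induction
  it is not nef. So it has a negative quotient on some component, which must
  have degree $-1$ because $H^1(\kI)=0$. The kernel again has no cohomology.
  Repeating this, we find an ideal $\kJ\subset\kI$ isomorphic to
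  $\kO_{C'}(-1)$ for a component $C'$.

  Now $\kJ\kQ$ is a quotient of $\kQ|_{C'}(-1)$. Hence $H^1(\kJ\kQ)=0$ and
  $H^0(\kQ/\kJ\kQ)=0$. Induction gives $\kQ=\kJ\kQ$. By Nakayama's lemma $\kQ$
  vanishes along $C$, although it is faithful.
\end{proof}

If $Z$ is l.c.i.\ and embedded in a smooth variety $P$ with normal bundle
$\kN_Z$, we denote by $\kT^1_Z$ the cokernel of $\kT_P|_Z\to\kN_Z$. This is
the usual sheaf of first order deformations. It does not depend on $P$, and
$\dim\kT^1_Z\otimes\kk(y)$ is one less than the embedding dimension of $Z$ at
$y$.

\begin{lemma}\label{lem:hilb}
  Let $Z\subset\PP^N$ be an l.c.i.\ genus one curve such that $\kT^1_Z$ is nef
  and annihilated by a non-zero ideal. Then, over a neighbourhood of $Z$ in
  the Hilbert scheme, the universal curve is a genus one fibration with smooth
  total space.
\end{lemma}

\begin{proof}
  A non-zero map $\kO_Z(1)\to\kO_Z$ would send some section to a non-zero
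  constant and would be an isomorphism. So $H^1(\kO_Z(1))=0$. By the Euler
  sequence, the image of $\kT_{\PP^N}|_Z$ in $\kN_Z$ is globally generated and
  has no $H^1$. The same holds for $\kT^1_Z$ by Lemma \ref{lem:nef}, hence for
  $\kN_Z$. Thus the Hilbert scheme is smooth at $Z$. The tangent space of the
  universal curve at $y\in Z$ is the kernel of the surjection
  $T_y\PP^N\oplus H^0(\kN_Z)\to\kN_Z\otimes\kk(y)$. It has dimension
  $h^0(\kN_Z)+1$, as required.
\end{proof}

Let $\wt V\to T$ be a smooth, projective, relatively minimal elliptic surface
with a section, and let $\wt Z$ be a fibre. Any proper subset of the
components of $\wt Z$ is contracted by a crepant morphism $\pi:\wt V\to V$ to
a projective surface with rational double points. The corresponding fibre $Z$
of $V\to T$ is a genus one curve, and we call the curves obtained in this way
\emph{contracted Kodaira curves}. They include all integral genus one curves.
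For threefolds, the following lemma is due to Cattaneo \cite{Cattaneo}, after
observations of Miranda \cite{Miranda}.

\begin{lemma}\label{lem:slice}
  Let $q:X\to B$ be a genus one fibration with $X$ smooth, which has a section
  over the open set of smooth fibres. Then all fibres of $q$ are contracted
  Kodaira curves.
\end{lemma}

\begin{proof}
  The base and the general fibre are smooth. Let $Z=X_b$ be singular. Its
  normal bundle in $X$ is $T_bB\otimes\kO_Z$, so the vectors $\nu\in T_bB$
  define sections $\bar\nu$ which generate $\kT^1_Z$. Take a general $\nu$ and
  a smooth locally closed curve $T\subset B$ through $b$, tangent to $\nu$,
  such that the fibres over $T\setminus\{b\}$ are smooth. Let $t$ be a
  parameter at $b$ and $V=X\times_BT$. We may assume that $\omega_V$ is
  generated by a section $\varphi$.

  We claim that $V$ is smooth or has a singularity of type $A$ at each
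  $y\in Z$ with $t\notin\fm_{V,y}^2$. This is clear if $Z$ is smooth at $y$.
  Otherwise, the condition says that $\nu$ is in the image of $dq_y$, that is
  $\bar\nu(y)=0$. A general $\bar\nu$ vanishes nowhere on a given finite set of
  singular points of $Z$, nor where $\dim\kT^1_Z\otimes\kk(y)\ge2$. So $y$ is a
  general point of a multiple component $C$, at which $Z$ has the formal
  equation $u^\ell=0$ in the $(u,v)$-plane. Then $V$ is given by
  $u^\ell=t\,g(u,v,t)$, where $g(0,v,0)$ represents $\bar\nu|_C$. By Bertini's
  theorem its zero is simple. Hence $u,g,t$ are coordinates, and the claim
  follows.

  Let $W\to V$ be a resolution and $W\to\wt V$ the relatively minimal model
  over $T$. The section meets a component $E$ of multiplicity one in the
  central fibre of $\wt V$. At a general point $e\in W$ of the strict
  transform of $E$ we have $t\notin\fm_{W,e}^2$. So the claim applies to the
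  image of $e$ in $V$, and $\varphi$ is regular at $e$. The divisor of
  $\varphi$ on $\wt V$ is supported on the central fibre and has degree zero on
  its components. It is therefore a multiple of this fibre, and the multiple
  is non-negative because $\varphi$ is regular along $E$. Hence $\varphi$ is
  regular on $W$. This means that the Gorenstein surface $V$ is normal and has
  only rational double points. Its minimal resolution is crepant, so it equals
  $\wt V$. It remains to compactify $\wt V$.
\end{proof}

\begin{proposition}\label{prop:kodaira}
  Every contracted Kodaira curve satisfies the hypotheses of Lemma
  \ref{lem:hilb}. Conversely, an l.c.i.\ genus one curve $Z$ which has a
  smooth point and for which $\kT^1_Z$ is nef is a contracted Kodaira curve.
\end{proposition}

\begin{proof}
  A contracted Kodaira curve $Z$ is a Cartier divisor in the l.c.i.\ surface
  $V$. At the generic point of a component $C$ of multiplicity $\ell$, the
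  surface is regular and $Z$ has an equation $u^\ell=0$. There, $\kT^1_Z$ is
  annihilated by $u^{\ell-1}$ and generated by the class of the deformation
  $V$. So $\kT^1_Z|_C$ is, modulo torsion, either zero or a line bundle on
  $\PP^1$ with a non-zero section.

  For the converse, $\kT^1_Z$ vanishes near the smooth point, so Lemma
  \ref{lem:hilb} applies. After an \'etale base change the resulting fibration
  has a section, and we conclude with Lemma \ref{lem:slice}.
\end{proof}

\section{Relative Fourier-Mukai transforms}\label{sec:fmt}

We now construct the equivalences, in Theorems \ref{thm:equiv} and
\ref{thm:any}. Our standing assumptions are
\begin{equation*}
  (\star)\;
  \begin{cases}
    q:X\to S\text{ is a genus one fibration and $S$ is connected;}\\
    H\text{ is a relatively ample line bundle of fibre degree }h;\\
    r>0\text{ and }d\text{ are integers with }\gcd(r\lambda,d)=1,\text{ where}\\
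    \lambda\text{ is the fibre degree of some line bundle }L\text{ on }X.
  \end{cases}
\end{equation*}
If there is a section $\sigma$, we take $L=\kO_X(\sigma)$, so that the last
condition becomes $\gcd(r,d)=1$.

Let $M_H(r,d)$ be Simpson's moduli space \cite{Simpson} of $H$-semi-stable
sheaves on the fibres with Hilbert polynomial $rhn+d$. It is projective over
$S$ and compatible with base change. A sheaf $\kF$ on a fibre $Z$ has
\emph{type} $(r,d)$ if $[\kF]=r[Z]$ and $\chi(\kF)=d$. We call $H$
\emph{general} if all semi-stable sheaves of type $(r,d)$ on the fibres are
stable. We call $Y=M_H(r,d)$ \emph{fine} if all its points are stable and
there is a universal sheaf $\kP$ on $Y\times_SX$. A universal sheaf exists
over any subscheme whose points are stable sheaves with
$\chi(\kF\otimes L)=d+r\lambda$, because this number is coprime to
$\chi(\kF)=d$, see \cite[\S4.6]{HL}. In the fine case we put
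$$\FM_{\kP}:\Dbcoh(Y)\to\Dbcoh(X),\qquad
\FM_{\kP}(\kG)=\boldsymbol{R}\pi_{X\ast}(\kP\otimes\pi_Y^\ast\kG).$$

We shall use the \emph{fibrewise criterion} of \cite[Proposition 2.15]{HLS}
and \cite[Theorem 6.11]{GLMP}. If $X$ and $Y$ are flat and projective over $S$
and the kernel is a sheaf, flat over both factors, it says that the transform
is an equivalence if and only if it is so on each fibre. An equivalence of
this kind extends to complexes which are only bounded above
\cite[\S2.1]{GL}, so we confine ourselves to $\Dbcoh$.

For a weight $\theta$ on $Z$ put $\chi_\theta(\kG)=\chi(\kG)+\theta[\kG]$. A
sheaf $\kF\neq0$ is \emph{$\theta$-stable} if $\chi_\theta(\kF)=0$ and
$\chi_\theta(\kG)<0$ for all proper non-zero subsheaves $\kG$. For
semi-stability we allow equality. On sheaves with Hilbert polynomial $rhn+d$,
stability for $H$ is stability for $\theta=-\frac{d}{rh}H$. The cycles of the
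subsheaves of $\kF$ lie in a finite set. Hence strict inequalities
$\chi_\theta(\kG)<0$ persist in a neighbourhood of $\theta$ which depends only
on $[\kF]$.

\begin{lemma}\label{lem:dim}
  Let $H$ be ample on a contracted Kodaira curve $Z$, and let $r>0$ and $d$ be
  coprime. The stable sheaves of type $(r,d)$ form a subset of $M_H(r,d)$ of
  dimension at most one.
\end{lemma}

\begin{proof}
  After a twist by a power of $H$ we have $d>0$. Let $\pi:\wt V\to V$ and
  $\wt Z$ be as in the definition. For $\kF$ stable of type $(r,d)$ put
  $\wt\kF=\pi^\ast\kF$. We have
  $\boldsymbol{R}\pi_\ast\boldsymbol{L}\pi^\ast\kF\cong\kF$, and the fibres of
  $\pi$ have dimension at most one. Hence $R^1\pi_\ast\wt\kF=0$, and
  $\kF\to\pi_\ast\wt\kF$ is surjective with a kernel of finite length. As
  $\kF$ is pure, this map is an isomorphism. So $\chi(\wt\kF)=d$ and
  $\Hom(\wt\kF,\wt\kF')=\Hom(\kF,\kF')$. For sheaves on $\wt Z$, Riemann-Roch
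  and Serre duality on $\wt V$ give
  \begin{equation}\label{eq:RR}
    \dim\Ext^1_{\wt V}(\kG,\kG')=[\kG]\cdot[\kG']
    +\dim\Hom(\kG,\kG')+\dim\Hom(\kG',\kG).
  \end{equation}

  Suppose the lemma is false. By generic flatness there is a flat family of
  sheaves $\wt\kF$ over an irreducible surface, in which each isomorphism
  class occurs finitely often. Its members are simple and not rigid, so
  $[\wt\kF]^2>-2$. The intersection form on the components of $\wt Z$ is even
  and negative semi-definite, with radical $\mathbb{Z}[\wt Z]$. Hence
  $[\wt\kF]=r[\wt Z]$.

  Put $\theta=-\frac{d}{rh}H$. If $\kG\subsetneq\wt\kF$ is non-zero, then
  $\pi_\ast\kG\ne\kF$ and
  $$\chi_{\pi^\ast\theta}(\kG)=\chi_\theta(\pi_\ast\kG)-h^0(R^1\pi_\ast\kG).$$
  This is negative unless $\boldsymbol{R}\pi_\ast\kG=0$. In that case
  $\chi(\kG)=0$ and $[\kG]\ne0$. So all members of the family are stable for
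  any weight $\wt\theta$ near $\pi^\ast\theta$ which is negative on all
  components and has $\wt\theta[\wt Z]=-d/r$. We choose $\wt\theta$ such that
  it takes no integral value on cycles strictly between $0$ and $r[\wt Z]$.
  This is possible because $[\wt Z]$ is primitive and $\gcd(r,d)=1$. Adding
  suitable rational multiples of the components of $\wt Z$ to an ample divisor,
  we find a polarisation of $\wt V$ whose weight is proportional to
  $\wt\theta$.

  Let $W$ be the closure of our family in the corresponding moduli space of
  semi-stable sheaves on $\wt V$. Its points are sheaves of type $(r,d)$ on
  $\wt Z$, and they are stable by the choice of $\wt\theta$. By (\ref{eq:RR}),
  the moduli space has two-dimensional tangent spaces along $W$, so $W$ is a
  smooth projective surface. The section of $\wt V$ provides a universal
  sheaf. Its members are simple, invariant under $\otimes\,\omega_{\wt V}$, and
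  mutually orthogonal by (\ref{eq:RR}). Such a family defines an equivalence
  $\Dbcoh(W)\to\Dbcoh(\wt V)$ by \cite[Theorem 1.1]{BrEquiv}. This is absurd,
  since all objects in the image are supported on $\wt Z$.
\end{proof}

Given this bound, the central part of the next proof is the argument of
Bridgeland and Maciocia \cite[\S6]{BM}. We include it because our varieties
are not projective.

\begin{proposition}\label{prop:smooth}
  Assume $(\star)$ with $X$ smooth. Let $s\in S$ be a point such that $X_s$ is
  a contracted Kodaira curve on which $H$ is general. After shrinking $S$
  around $s$, the following holds:
  \begin{enumerate}
  \item $Y=M_H(r,d)$ is fine and its points have type $(r,d)$;
  \item $Y\to S$ is a genus one fibration and $\kP$ is flat over both factors;
  \item $\FM_{\kP}$ is an equivalence.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $n=\dim X$. By \cite{Atiyah}, the part of $M=M_H(r,d)$ which belongs to
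  the smooth fibres is irreducible of dimension $n$. For the moment, let $Y$
  denote its closure, with the reduced structure. A point of $Y$ is
  represented by a flat limit $\kF$ of bundles of rank $r$ and degree $d$. Any
  line bundle $L'$ on the fibre carrying $\kF$ extends \'etale locally, so
  $\chi(\kF\otimes L')=d+r\deg L'$. Hence $\kF$ has type $(r,d)$. By the
  hypothesis and Lemma \ref{lem:dim}, we can shrink $S$ so that it is affine,
  $\omega_X$ is trivial, all points of $Y$ are stable and all fibres of $Y$
  have dimension one. Then $Y$ carries a universal sheaf $\kP$.

  On $Y\times X$, the sheaf $\kP$ is a perfect complex with support proper over
  both factors. So $\Phi=\FM_{\kP}$ has a left adjoint $\Psi$, with kernel
  $\boldsymbol{R}\sHom(\kP,\kO_{Y\times X})[n]$, whose values are perfect. Let
  $\kF$ be any stable sheaf on a fibre with $\chi(\kF)=\frac{d}{rh}H[\kF]$. We
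  have
  $$\Hom^i(\Psi\kF,\kk(y))=\Ext^i_X(\kF,\kP_y).$$
  If $\kF\not\cong\kP_y$, stability and Serre duality show that this vanishes
  unless $0<i<n$ and both sheaves lie on the same fibre. On the open set where
  $\kF\not\cong\kP_y$, the complex $\Psi\kF$ thus has homological dimension at
  most $n-2$ and support of codimension at least $n-1$. By the intersection
  theorem \cite[Corollary 5.5]{BM}, it vanishes on this set.

  In particular, $\Psi\kP_y$ is supported at $y$ and is locally a complex of
  free modules in degrees $-n,\dots,0$. Its zeroth cohomology is cyclic,
  because $\kP_y$ is simple. The counit $\Psi\kP_y\to\kk(y)$ induces the
  Kodaira-Spencer map $\Ext^1_Y(\kk(y),\kk(y))\to\Ext^1_X(\kP_y,\kP_y)$, which
  is injective. Hence this cohomology is $\kk(y)$. By \cite{BI}, see also
  \cite[Corollary 5.6]{BM}, these properties imply that $Y$ is smooth at $y$
  and $\Psi\kP_y\cong\kk(y)$. Now $\Psi(\cdot)\otimes\omega_Y$ is right adjoint
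  to $\Phi$, and $\Phi$ is fully faithful. Since both adjoints have the same
  kernel and $X$ is connected, $\Phi$ is an equivalence
  \cite[Theorems 2.3 and 3.3]{BrEquiv}. The adjoints then coincide, so
  $\omega_Y$ is trivial.

  It follows that $\Psi\kF\ne0$, so every $\kF$ as above is one of the
  $\kP_y$. Applying this to Jordan-H\"older factors, we see that $M$ and $Y$
  have the same points. The tangent space of $M$ at $y$ embeds into
  $\Ext^1_X(\kP_y,\kP_y)\cong\kk^n$. Thus $M=Y$.

  The morphism $Y\to S$ is equidimensional between smooth varieties, hence
  flat, and its fibres have trivial dualising sheaf. The sheaf $\kP$ is
  Cohen-Macaulay of dimension $n+1$, and the fibres of $Y\times_SX\to X$ are
  curves, so $\kP$ is flat over $X$. By the fibrewise criterion, $\Phi$ induces
  an equivalence $\Phi_t$ for each $t\in S$. It remains to see that
  $H^0(\kO_{Y_t})=\kk$. A function $a$ on $Y_t$ gives an endomorphism of the
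  identity functor of $\Dbcoh(X_t)$. After subtracting a constant, it vanishes
  on $\kO_{X_t}$. It then vanishes on the subsheaves $\kO_{X_t}(-m)$, hence on
  all sheaves. But $\Phi_t(\kO_{Y_t}(m))$ is a sheaf for large $m$, so $a=0$.
\end{proof}

\begin{theorem}\label{thm:equiv}
  Assume $(\star)$. If all fibres of $q$ are contracted Kodaira curves and $H$
  is general, then $Y=M_H(r,d)$ is fine, $Y\to S$ is a genus one fibration, the
  universal sheaf is flat over both factors, and
  $$\FM_{\kP}:\Dbcoh(Y)\to\Dbcoh(X)$$
  is an equivalence. If $q$ has a section, the fibres of $Y\to S$ are
  contracted Kodaira curves as well.
\end{theorem}

\begin{proof}
  Let $s\in S$. Near $s$, a power of $H$ embeds $X$ into $\PP^N\times S$. By
  Proposition \ref{prop:kodaira} and Lemma \ref{lem:hilb}, the polarised
  fibration $q$ is locally the pull-back of a genus one fibration $X_B\to B$
  with smooth total space. After an \'etale base change, $L|_{X_s}$ extends to
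  $X_B$, and Proposition \ref{prop:smooth} applies to $X_B\to B$. By base
  change, $Y\to S$ is a genus one fibration whose points are stable of type
  $(r,d)$. So $\kP$ exists. \'Etale locally on $S$, and up to a line bundle
  from $Y$, it is the pull-back of the universal sheaf over $B$. Hence it is
  flat over both factors and induces an equivalence on each fibre. Now apply
  the fibrewise criterion.

  If $q$ has a section, we may assume that $X_B\to B$ has one. Over the set of
  smooth fibres, the determinant identifies its moduli space with the relative
  Picard scheme of degree $d$, which has a section too. The last assertion
  follows from Lemma \ref{lem:slice}.
\end{proof}

\begin{remark}
  If the fibres are integral and there is a section, every $H$ is general for
  $(r,d)=(1,0)$ and $M_H(1,0)\cong X$. This case is \cite[Theorem 2.12]{BK}.
\end{remark}

For arbitrary fibres, the Euclidean algorithm of Atiyah can still be run if
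the polarisation is close to a section. We need the following results from
\cite{HLS,HLST}. Let $\kI_\Delta$ be the ideal of the diagonal in
$X\times_SX$. Both $\kI_\Delta$ and its dual are flat over the two factors
and compatible with base change \cite[Corollary 2.2]{BK}. They define
auto-equivalences $\Phi$ and $\widehat\Phi$, which on a fibre are inverse to
each other up to a shift. For any polarisation of the fibre, both send
semi-stable sheaves, including those of finite length, to shifts of
semi-stable sheaves \cite[Propositions 1.3, 1.13, 1.14 and Theorem
1.20]{HLST}. They send skyscraper sheaves to sheaves of type $(1,-1)$ and
$(1,1)$, respectively. If $\kF$ is semi-stable of type $(r,d)$, then
$\Phi(\kF)[1]$ for $d<0$, and $\widehat\Phi(\kF)$ for $d>0$, is a sheaf of
type $(r+|d|,d)$.

\begin{theorem}\label{thm:any}
  Let $q:X\to S$ be any genus one fibration with a section $\sigma$ over a
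  connected base, and let $H_0$ be relatively ample of fibre degree $h_0$. Let
  $r>0$ and $d\neq0$ be coprime and $H=H_0(N\sigma)$ with $N\ge r|d|h_0$. Then
  $M_H(r,d)$ is fine and isomorphic to $X$ over $S$, and $\FM_{\kP}$ is an
  equivalence.
\end{theorem}

\begin{proof}
  Let $\kF$ be a sheaf on a fibre $Z$, of coprime type $(r',d')$ with
  $0<r'|d'|\le r|d|$, and let $\kG$ be a proper non-zero subsheaf. Denote by
  $\ell$ the coefficient in $[\kG]$ of the component met by $\sigma$. With
  $h=h_0+N$ and $\theta=-\frac{d'}{r'h}H$ we have
  $$\chi_\theta(\kG)=\Bigl(\chi(\kG)-\frac{d'}{r'}\,\ell\Bigr)
  +\frac{d'}{r'h}\bigl(h_0\ell-H_0[\kG]\bigr).$$
  The first summand lies in $\frac1{r'}\mathbb{Z}$, and the second has absolute
  value at most $|d'|h_0/h<1/r'$. Suppose the first vanishes. Then either
  $\ell=0$ and $\chi(\kG)=0$, or $\ell=r'$ and $\chi(\kF/\kG)=0$. A non-zero
  sheaf with $\chi=0$ has a non-zero cycle. So the second summand has the sign
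  of $-d'$ in the former case and of $d'$ in the latter.

  Thus $\chi_\theta(\kG)$ is never zero, and semi-stable sheaves of type
  $(r',d')$ are stable. Moreover, the sign of $\chi_\theta(\kG)$ is determined
  by the first summand, by $\ell$ and by the sign of $d'$. The first two do not
  change when $\kF$ and $\kG$ are twisted by $\kO(\pm\sigma)$. So these twists
  preserve stability, as long as $d'$ keeps its sign and $r'|d'|\le r|d|$.

  The pair $(r,|d|)$ is obtained from $(1,1)$ by steps $(a,b)\mapsto(a+b,b)$
  and $(a,b)\mapsto(a,a+b)$, each of which increases the product $ab$. Hence a
  composition $\Xi$ of $\Phi$, $\widehat\Phi$, twists and shifts sends every
  $\kk(x)$ to a stable sheaf $\kP_x$ of type $(r,d)$. By
  \cite[Lemma 4.3]{BrEquiv}, the kernel of $\Xi$ is a sheaf $\kP$, flat over
  the first factor. It defines a morphism $g:X\to M_H(r,d)$.

  Suppose $\kF$ is a stable sheaf on $Z=X_s$ of the same slope as the $\kP_x$,
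  but different from all of them. Put $\kE=\Xi_s^{-1}(\kF)$. Then
  $\Hom^i(\kE,\kk(x))$ and $\Hom^i(\kk(x),\kE)$ vanish for $i\le0$ and all
  $x\in Z$. By the first vanishing, the lowest cohomology sheaf of $\kE$ sits
  in a degree $a\le-1$. At a point $x$ of its support it has depth $e\le1$, so
  $\Hom^{a+e}(\kk(x),\kE)\neq0$. This contradicts the second vanishing.

  Therefore all points of $M_H(r,d)$ are of the form $\kP_x$, and $M_H(r,d)$ is
  fine. The inverse of $\Xi$, applied over the base $M_H(r,d)$, turns the
  universal sheaf into a flat family of sheaves of length one. This family
  defines a morphism to $X$, which is inverse to $g$.
\end{proof}

\section{Fourier-Mukai transforms and Kodaira fibres}\label{sec:converse}

Here we show that the hypothesis on the fibres in Theorem \ref{thm:equiv} is
necessary, provided there is a section. The following estimate links
extensions of sheaves to deformations of the curve.

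\begin{lemma}\label{lem:ext}
  Let $Z$ be a genus one curve and $D\subsetneq Z$ a connected reduced subcurve
  with at most nodes. Suppose $Z$ is l.c.i.\ at the generic points and at the
  nodes of $D$. Let $x$ be a smooth point of $D$, lying on the component $C$,
  and put $\kA=\kI_D$ and $\kB=\kO_D(-x)$. If
  $$\Hom(\kA,\kB)=0\quad\text{and}\quad\dim\Ext^1_Z(\kA,\kB)\le2,$$
  then $Z$ is l.c.i.\ at all points of $D$, and $\kT^1_Z|_C$ is globally
  generated.
\end{lemma}

\begin{proof}
  Embed $Z$ into $P=\PP^{c+1}$. Let $\kJ\subset\kJ_D$ be the ideals of $Z$ and
  $D$ in $\kO_P$, and $\kappa=-\deg\omega_P|_D$. By (\ref{eq:sub}) we have
  $\chi(\kO_D)=1$. So $\chi(\kB)=0$, and the normal bundle $\kN_D$ has degree
  $\kappa-2$. The sheaf $\kN=\sHom(\kJ,\kO_D)$ is also locally free of rank
  $c$, because at every point of $D$ either $Z$ is l.c.i.\ or $D$ is smooth.

  Where $Z$ is l.c.i., adjunction gives an isomorphism
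  $\omega_Z|_D\to\omega_P\otimes\det\kN$. Let $y\in D$ be one of the finitely
  many other points. General elements $f_1,\dots,f_c\in\kJ_y$ form a regular
  sequence and induce a basis of $\kN^\vee_y$. Near $y$ they define a complete
  intersection $Z'\supset Z$, which agrees with $Z$ generically along $D$, but
  not at $y$. Hence
  $\omega_Z=\sHom(\kO_Z,\omega_{Z'})\subset\fm_y\omega_{Z'}$, whereas
  $\omega_{Z'}|_D=\omega_P\otimes\det\kN$. So the adjunction map extends over
  $y$ and vanishes there. Since $\omega_Z$ is trivial, we obtain
  $$\deg\kN=\kappa+\varepsilon,\qquad\varepsilon\ge0,$$
  and $\varepsilon=0$ only if $Z$ is l.c.i.\ along $D$.

  We apply $\sHom_Z(\,\cdot\,,\kB)$ to the sequence of $\kO_Z$-modules
  $$0\to\kJ/\kJ\kJ_D\to\kJ_D/\kJ\kJ_D\to\kA\to0.$$
  This gives an exact sequence
  $$0\to\sHom(\kA,\kB)\to\kN_D\otimes\kB\to\kN\otimes\kB\to\kQ\to0$$
  with $\kQ\subset\sExt^1_Z(\kA,\kB)$. As $\Hom(\kA,\kB)=0$, the local to
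  global spectral sequence yields
  \begin{align*}
    \dim\Ext^1_Z(\kA,\kB)
    &=h^1(\sHom(\kA,\kB))+h^0(\sExt^1_Z(\kA,\kB))\\
    &\ge-\chi(\sHom(\kA,\kB))+\chi(\kQ)+h^1(\kQ)\\
    &=\deg\kN-\deg\kN_D+h^1(\kQ)\\
    &=2+\varepsilon+h^1(\kQ).
  \end{align*}
  Thus $\varepsilon=0$ and $H^1(\kQ)=0$. In particular $\kN=\kN_Z|_D$. The map
  $\kT_P|_D\to\kN_D$ is surjective away from the nodes. So $\kQ$ is the
  quotient of $\kT^1_Z\otimes\kB$ by a subsheaf of finite length. A quotient
  $\kO_C(-a)$ of $\kT^1_Z|_C$ with $a>0$ would give a quotient $\kO_C(-a-1)$
  of $\kQ$, which is excluded by $H^1(\kQ)=0$.
\end{proof}

\begin{lemma}\label{lem:wall}
  Let $Z$ be a genus one curve which has a smooth point and is not a
  contracted Kodaira curve. Then there are a weight $\theta$ with
  $\theta[Z]=1$, a connected reduced subcurve $D\subsetneq Z$ and a smooth
  point $x$ of $D$, such that $\kA=\kI_D$ and $\kB=\kO_D(-x)$ are
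  $\theta$-stable and $\dim\Ext^1_Z(\kA,\kB)\ge3$.
\end{lemma}

\begin{proof}
  The curve $Z$ is not integral and has a component of multiplicity one, so it
  is reducible. Suppose that no such data exist. We shall prove for each
  component $C$ that $Z$ is l.c.i.\ along $C$ and that $\kT^1_Z|_C$ is globally
  generated. This contradicts Proposition \ref{prop:kodaira}.

  We begin with a test for stability. Let $x\in C$ lie on no other component,
  and let $D\subsetneq Z$ be a connected reduced subcurve containing $C$.
  Suppose that $\theta[Z]=1$, $\theta[D]=0$, and that for all subcurves
  $D'\ne D,Z$
  \begin{equation}\label{eq:test}
    \chi(\kO_{D'})+\theta[D']>
    \begin{cases}1&\text{if }C\subset D',\\0&\text{otherwise.}\end{cases}
  \end{equation}
  The pure one-dimensional quotients of $\kI_x$ are its images in the sheaves
  $\kO_{D'}$, and $\chi_\theta$ of such an image is the difference of the two
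  sides of (\ref{eq:test}). So $\kI_x$ is $\theta$-semi-stable, and $\kA$ is
  its only proper non-zero subsheaf with $\chi_\theta=0$. Hence $\kA$ and
  $\kB=\kI_x/\kA$ are $\theta$-stable. Their Euler characteristics differ, so
  $\Hom(\kA,\kB)=0$. By our supposition, $\dim\Ext^1_Z(\kA,\kB)\le2$.

  Now choose a shortest sequence of components $C_0,\dots,C_k=C$ in which
  $C_0$ has multiplicity one and consecutive members meet. We use induction on
  $k$. The components $C_1,\dots,C_k$ are multiple, and only consecutive
  members meet. The reduced curve $D=C_0\cup\dots\cup C_k$ differs from $Z$, so
  it is a nodal chain by (\ref{eq:sub}). By induction, $Z$ is l.c.i.\ along
  $C_0,\dots,C_{k-1}$, in particular at the nodes of $D$. It is l.c.i.\ at the
  generic point of $C$, by openness if $k>0$ and by reducedness if $k=0$. The
  cycle
  $$R=[Z]-C_0-2(C_1+\dots+C_k)$$
  is effective and does not involve $C_0$.

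  \emph{Suppose $R\neq0$.} Define a weight $w$ by $w[C_0]=-k$, by $w[C_i]=1$
  for $1\le i\le k$, and by the value $k+1$ on all other components. Then
  $w[D]=0$ and $w[Z]=k+w[R]>k$. Put $\theta=w/w[Z]$. Since $C_0$ has
  multiplicity one, $\theta[D']>-1$ for every subcurve $D'$. By
  (\ref{eq:sub}), this proves (\ref{eq:test}) unless $D'$ is connected and
  contains $C$. In that case it suffices to show $w[D']>0$. This is clear if
  $D'$ does not contain $C_0$, or if it contains a component outside $D$.
  Otherwise $D'$ has the same support as $D$. As $D'\ne D$, it is multiple
  along some $C_i$ with $i\ge1$, and again $w[D']>0$. So (\ref{eq:test})
  holds, and Lemma \ref{lem:ext} gives the assertion.

  \emph{Suppose $R=0$.} Then $k\ge1$ and $C$ has multiplicity two. At the
  points of $C\setminus C_{k-1}$ the curve $Z$ is Cohen-Macaulay of
  multiplicity two, hence planar. So $Z$ is l.c.i.\ along $C$. Modulo torsion,
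  $\kI_C/\kI_C^2$ is a line bundle $\kO_C(e)$, and the subcurve with cycle $2C$
  has $\chi=e+2$. If $e\ge0$, we use $C$ in place of $D$, and a weight which is
  zero on $C$ and positive on the other components. Then (\ref{eq:test})
  holds, and Lemma \ref{lem:ext} applies.

  If $e<0$, let $\kJ\subset\kJ_C$ be the ideals of $Z$ and $C$ in a projective
  space. The dual of $\kT^1_Z|_C$ is the line bundle
  $\kK=(\kJ\cap\kJ_C^2)/\kJ\kJ_C$. The map
  $\kJ_C^2\to\operatorname{Sym}^2(\kJ_C/\kJ_C^2)\to\kO_C(2e)$ vanishes on
  $\kJ\kJ_C$ and induces $\kK\to\kO_C(2e)$. This is non-zero at a general point
  of $C$, where $Z$ is a double curve on a smooth surface. Hence $\deg\kK<0$,
  and $\kT^1_Z|_C$ is globally generated.
\end{proof}

\begin{proposition}\label{prop:plane}
  Let $Z$ be a genus one curve which has a smooth point and is not a
  contracted Kodaira curve. Then there are an ample line bundle $H$ and an
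  integer $d$ with the following properties. All points of $M_H(1,d)$ are
  stable of type $(1,d)$, and there are an injective morphism
  $j:\PP^2\to M_H(1,d)$ and an integer $m$ with $\FM_{\kP}(j_\ast\kO(m))=0$.
\end{proposition}

\begin{proof}
  Take $\theta$, $D$, $\kA$ and $\kB$ from Lemma \ref{lem:wall}, and note that
  $\theta[D]=\chi_\theta(\kB)=0$. A three-dimensional subspace of
  $\Ext^1_Z(\kA,\kB)$ gives a family of non-split extensions on $\PP^2\times Z$,
  \begin{equation}\label{eq:univ}
    0\to\kO(1)\boxtimes\kB\to\kE\to\kO\boxtimes\kA\to0.
  \end{equation}
  Its members have type $(1,-1)$. As $\kA$ and $\kB$ are stable and not
  isomorphic, the members are mutually non-isomorphic and
  $\theta$-semi-stable, and $\kB$ is their only proper non-zero subsheaf with
  $\chi_\theta=0$. They are therefore stable for all $\theta'$ near $\theta$
  with $\theta'[Z]=1$ and $\theta'[D]<0$.

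  Fix a line bundle $L$ such that $L-\theta$ is positive on all components. We
  choose $\theta'$ so that it takes no integral value on cycles strictly
  between $0$ and $[Z]$, and so that $[Z]$ is the only effective cycle on which
  $L-\theta'$ takes the value $d:=L[Z]-1$. Since $[Z]$ is primitive, this
  excludes only finitely many hyperplanes near $\theta$. Let $H$ be an ample
  line bundle whose weight is proportional to $L-\theta'$. Then all points of
  $M_H(1,d)$ are stable of type $(1,d)$, and $\kE\otimes L$ defines an
  injective morphism $j$.

  The pull-back of $\kP$ along $j$ differs from $\kE\otimes L$ by a line bundle
  on $\PP^2$. For a suitable $m$ we thus have
  $$\FM_{\kP}(j_\ast\kO(m))\cong
  \boldsymbol{R}\pi_{Z\ast}\bigl(\kE\otimes\kO_{\PP^2}(-2)\bigr)\otimes L.$$
  This vanishes by (\ref{eq:univ}), because $\kO(-1)$ and $\kO(-2)$ have no
  cohomology on $\PP^2$.
\end{proof}

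In the next theorem, a \emph{local fine moduli space} is a fine space
$M_H(r,d)$ for $X\times_SS'\to S'$, where $S'$ is connected and \'etale over
$S$, the line bundle $H$ is relatively ample on $X\times_SS'$, and $r>0$ and
$d$ are coprime.

\begin{theorem}\label{thm:main}
  For a genus one fibration $q:X\to S$ with a section, the following are
  equivalent.
  \begin{enumerate}
  \item Every fibre is a contracted Kodaira curve.
  \item Every fibre $Z$ is l.c.i., and $\kT^1_Z$ is globally generated.
  \item Locally on $S$, the morphism $q$ is a pull-back of a genus one
    fibration with smooth total space.
  \item For every local fine moduli space, $\FM_{\kP}$ is an equivalence.
  \item For every local fine moduli space with $r=1$, the functor $\FM_{\kP}$
    annihilates no non-zero sheaf.
  \item Every local fine moduli space with $r=1$ has fibres of dimension at
    most one.
  \end{enumerate}
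\end{theorem}

\begin{proof}
  By Proposition \ref{prop:kodaira} and Lemma \ref{lem:hilb}, (1) implies (3)
  and (2) implies (1). A fibre in a smooth total space is l.c.i.\ with trivial
  normal bundle, so (3) implies (2). If $M_H(r,d)$ is fine, $H$ is general.
  Hence (1) implies (4) and (6) by Theorem \ref{thm:equiv}. Clearly, (4)
  implies (5).

  Suppose a fibre $X_s$ is not a contracted Kodaira curve, and take $H$ and
  $d$ from Proposition \ref{prop:plane}. We extend $H$ to a relatively ample
  line bundle over an \'etale neighbourhood $S'$ of $s$. The space $M_H(1,d)$
  is proper over $S'$. After shrinking $S'$, all its points are stable and
  satisfy $\chi(\kF(\sigma))=d+1$, where $\sigma$ is the section. So it is a
  local fine moduli space. By Proposition \ref{prop:plane}, it violates both
  (5) and (6).
\end{proof}

\begin{remark}
  Theorem \ref{thm:main} concerns all polarisations at once. If a fibre is not
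  a contracted Kodaira curve, some moduli spaces are Fourier-Mukai partners by
  Theorem \ref{thm:any}, while for others $\FM_{\kP}$ has a kernel. We have not
  decided whether, for a single moduli space on such a curve, having dimension
  one suffices for $\FM_{\kP}$ to be an equivalence.
\end{remark}

\section{Applications}\label{sec:appl}

Condition (2) of Theorem \ref{thm:main} is easy to test, as the following
examples show.

\begin{example}
  On a reduced curve, $\kT^1$ has finite support. So a fibration with a section
  and reduced fibres satisfies the conditions of the theorem precisely if its
  fibres are l.c.i. This admits a curve which is not locally planar, namely
  four general lines through a point of $\PP^3$. It excludes $m\ge5$ general
  lines through a point of $\PP^{m-1}$, the elliptic $m$-fold point of
  \cite{Smyth}. Indeed, this point has multiplicity $m$, whereas an l.c.i.\
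  curve of embedding dimension $m-1$ has multiplicity at least $2^{m-2}$.

  Such a fibre occurs on a normal surface. Let $E\subset\PP^{m-1}$ be an
  elliptic normal curve of degree $m\ge5$. Take a general pencil of hyperplane
  sections of the projective cone over $E$, and blow up its $m$ base points. We
  obtain a genus one fibration $X\to\PP^1$ whose total space has one simple
  elliptic singularity. The fibre through this point consists of $m$ lines, and
  all other fibres are isomorphic to $E$. The exceptional curves
  $\sigma_1,\dots,\sigma_m$ are sections, one through each line, so they
  realise all weights on the singular fibre. By Proposition \ref{prop:plane},
  there are $H=\kO_X(\sum a_i\sigma_i)$ with $a_i>0$ and $d$ such that
  $M_H(1,d)$ is fine over all of $\PP^1$, has a fibre of dimension at least
  two, and $\FM_{\kP}$ is not an equivalence.
\end{example}

\begin{example}
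  Planarity does not help if the fibre is non-reduced. On the Hirzebruch
  surface $\mathbb{F}_n$, let $C$ be a section with $C^2=-n$ and let
  $F_1,\dots,F_{n+2}$ be distinct fibres. The anticanonical divisor
  $$Z=2C+F_1+\dots+F_{n+2}$$
  is a locally planar genus one curve with smooth points. As $Z$ is singular
  along $C$, we have $\kT^1_Z|_C\cong\kO_C(Z)\cong\kO_C(2-n)$. Hence all fine
  moduli spaces on $Z$ give equivalences if and only if $n\le2$. The limiting
  case $n=2$ is a fibre of type $I_0^\ast$.
\end{example}

\begin{example}
  Without a section, (4) does not imply (1). Let $Z\subset\PP^3$ be given by
  $x^2=y^2=0$, and let $H=\kO_Z(1)$. This genus one curve has embedding
  dimension three at every point. It is therefore not a Cartier divisor on a
  normal surface, and not a contracted Kodaira curve. All line bundles on $Z$
  have degree divisible by four, so $(\star)$ asks for $\gcd(4r,d)=1$.

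  After a twist by a power of $H$, such a pair satisfies $|d|<2r$. One of the
  functors $\Phi$ and $\widehat\Phi$ then replaces $(r,d)$ by
  $(\bigl||d|-r\bigr|,\pm d)$, which has smaller rank, and preserves
  semi-stability. Repeating this, we arrive at skyscraper sheaves. The inverse
  of the composite functor sends skyscraper sheaves to stable sheaves of type
  $(r,d)$. The end of the proof of Theorem \ref{thm:any} now shows that
  $M_H(r,d)\cong Z$ and that $\FM_{\kP}$ is an equivalence, for every pair
  $(r,d)$ allowed by $(\star)$.
\end{example}

\end{document}
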